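\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sn}{\mathsf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[$(G,q)$-opers and completeness of the Bethe ansatz]{$(G,q)$-opers, $q$-characters, and completeness of the Bethe ansatz}
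\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koroteev, Sage, and Zeitlin matched nondegenerate twisted $(\SL(N),q)$-opers with nondegenerate solutions of the XXZ Bethe equations, and their theorem has since been extended to all simple groups. We remove the nondegeneracy hypothesis and count the $q$-opers. For every simple group and every nonresonant twist, they form a finite local complete intersection. When the singularities are simple and lie in distinct $q$-orbits, its length is a weight multiplicity in a tensor product of fundamental modules of a quantum affine algebra. This follows from a finer statement for Kirillov--Reshetikhin modules: as the twist tends to zero, the $q$-opers converge to the monomials of the $q$-character. In simply laced type, we show that every $q$-oper gives a joint eigenvalue of the XXZ transfer matrices, and that $q$-opers and their limits give the entire spectrum on any simple module with a unique dominant monomial.
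\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{$q$-opers and the XXZ model}

A $q$-oper is a system of $q$-difference equations together with a flag which the system moves by a Coxeter element. Koroteev, Sage, and Zeitlin \cite{KSZ} proved that nondegenerate $Z$-twisted $(\SL(N),q)$-opers with regular singularities are in bijection with nondegenerate solutions of the XXZ Bethe equations. They viewed this as a $q$-deformation of the Langlands correspondence between opers and the spectra of Gaudin models. Together with Frenkel, they extended the bijection to any simple group $G$, using the weaker notion of a Miura--Pl\"ucker $q$-oper \cite{FKSZ}. Koroteev and Zeitlin then recovered the twisted $q$-opers from these by means of generalized minors \cite{KZ}.

These theorems compare two sets without saying how large they are, and they do not apply when Bethe roots collide with each other or with a singularity. The analogy with the Gaudin model predicts more. There should be as many $q$-opers as states of the spin chain, and the $q$-opers should make up its spectrum. For the Bethe equations, such a completeness statement was conjectured by Frenkel and Hernandez in the introduction of \cite{FH}.

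\subsection{Completeness and the $q$-Langlands correspondence}

In this paper, we study the scheme of all $Z$-twisted Miura $(G,q)$-opers with given singularities. We assume only that $\beta(Z)\notin q^{\Z}$ for every root $\beta$. For $\SL(N)$, this is the hypothesis on the twist made in \cite{KSZ}.

Our main result, Theorem~\ref{main}, says that this scheme is a finite local complete intersection whose nondegenerate part is given by the Bethe equations. If the singularities are simple and lie in distinct $q$-orbits, its length is the dimension of a weight space in a tensor product of fundamental modules. This holds for every such choice of singularities and every nonresonant twist. For arbitrary singularities, the same dimension is an upper bound. For singularities of Kirillov--Reshetikhin type, there is an exact count in which limits of $q$-opers are included. Finally, on a generic chain which is long compared with the number of Bethe roots, all $q$-opers are nondegenerate. In that case the Bethe equations have exactly the predicted number of nondegenerate solutions.

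To prove this, we let all $\alpha_i(Z)$ tend to zero. The $q$-opers then converge to a sum of monomials. Taking the limit in two steps, with one simple root kept until the end, reduces the problem to $\SL(2)$. It shows that this sum satisfies the conditions of Frenkel and Mukhin \cite{FM} which characterize $q$-characters. When $G$ is not simply laced, we obtain the folded characters of \cite{FHR}. The resulting dimensions are those of modules over the Langlands dual twisted quantum affine algebra, in agreement with the expectation of \cite{FKSZ,FHR}.

For simply laced $G$, we go on to compare $q$-opers with the transfer matrices themselves (Theorem~\ref{spectral}). Every $q$-oper gives a joint eigenvalue on the simple module determined by its singularities. If this module has a unique dominant monomial, then $q$-opers and their limits give the whole spectrum, with the correct multiplicities. This covers all the dominant weights allowed in \cite{KSZ}. It also proves the conjecture of Frenkel and Hernandez, read as a statement about nondegenerate solutions, for long generic chains.

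We do not prove that a generic $q$-oper on a short chain is nondegenerate. Nor do we prove a spectral theorem for the folded models of non-simply laced type.

\subsection{Earlier work on completeness}

For $\mathfrak{sl}_2$, completeness at generic parameters goes back to Tarasov and Varchenko \cite{TV}. For tensor products of vector representations in type $A$, the Bethe algebra is described by fibers of Wronski maps \cite{MTV,RTV,CLV}. In general type, Kuniba, Nakanishi, and Tsuboi \cite{KN,KNT} found weight multiplicities by a formal count of string solutions at $q=0$. Frenkel and Hernandez \cite{FH} and Feigin, Jimbo, Miwa, and Mukhin \cite{FJMM} showed that eigenvalues give solutions of the Bethe equations. We use their results in Section~\ref{s:spec} and prove a converse. Related questions arise for Coulomb branches in connection with the Hikita conjecture \cite{KTWWY,DKK}. We are not aware of an earlier count of $q$-opers in general type.

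Several of our tools are borrowed. The extended $QQ$-system and its derivation from generalized minors appear in \cite{FKSZ,KZ}. Deformations of solutions from the boundary of the space of twists are studied in \cite{BSZ,SZ}. The frames of Section~\ref{s:local} are a version, with singularities, of the bands of Francone and Leclerc \cite{FL}. Zeitlin \cite{Z} recently used the Frenkel--Mukhin conditions to identify the Steinberg coordinates of a $q$-oper with fundamental $q$-characters. There the character is that of the auxiliary space, and it is a function on $q$-opers. Here it is that of the space of states, and it counts them.

\subsection{Structure of the paper}

Section~\ref{s:def} contains the definitions and the statement of the main theorem. In Section~\ref{s:local}, we study a $q$-oper along one $q$-orbit and show that it can be deformed to a nondegenerate one by adding singularities. In Section~\ref{s:lim}, we construct the limit at zero twist, and in Section~\ref{s:char}, we compute it and prove the main theorem. Section~\ref{s:spec} treats the transfer matrices, and Section~\ref{s:ex} gives two examples in rank two.

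\section{$(G,q)$-opers and quantum Wronskians}\label{s:def}

\subsection{Definitions}

Fix $q\in\C^\times$, not a root of unity. The \emph{orbit} of $a\ne0$ is $aq^\Z$, and two numbers are \emph{$q$-distinct} if their orbits differ. Let $G$ be a simply connected simple group of rank $r$, with opposite Borel subgroups $B_\pm=HN_\pm$, Weyl group $W_G$, and Cartan matrix $a_{ij}=\langle\alpha_j,\check\alpha_i\rangle$. Let $V_i$ be the $i$th fundamental representation, with highest weight vector $v_i$. Let $\iota_i:\SL(2)\to G$ be the $i$th root homomorphism, and put $y_i(x)=\exp(xf_i)$.

For $Z\in H$, set $\tau_i=\alpha_i(Z)$. If $\beta=\sum b_i\alpha_i$, set $\tau^\beta=\prod\tau_i^{b_i}$. We call $Z$, or $\tau$, \emph{nonresonant} if $\tau^\beta\notin q^\Z$ for all positive roots $\beta$. This condition still makes sense when some $\tau_i$ vanish.

By a \emph{tuple}, we mean an $r$-tuple of polynomials with constant terms $1$. Its roots are those of the product of its entries, and its degree is a vector $m\in\Z_{\ge0}^r$. We write $|m|=\sum m_i$. Given tuples $\Lambda$ and $Q$, put
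\begin{equation}\label{rho}
F_i(z)=\Lambda_i(z)\prod_{j>i}Q_j(z)^{-a_{ji}}\prod_{j<i}Q_j(qz)^{-a_{ji}},\qquad
\rho_i(z)=\frac{F_i(z)}{Q_i(z)Q_i(qz)}.
\end{equation}
We write $\rho(\Lambda,Q)=(\rho_1,\dots,\rho_r)$; it is multiplicative in $(\Lambda,Q)$. Let $M=y_1(\rho_1)\cdots y_r(\rho_r)$, and define $\sigma(g)(z)=Z^{-1}g(qz)Z$.

\begin{lemma}\label{solve}
Let $R$ be a $\C$-algebra in which the $\tau_i$ and all $1-q^k\tau^\beta$ are invertible. Let $\mathcal A$ be $R[z]$, $R[[z]]$, or $R((z^{-1}))$. For $M'\in N_-(\mathcal A)$, the equation $\sigma(\sn)=\sn M'$ has a unique solution $\sn\in N_-(\mathcal A)$. In the last case, the order of the pole of $\sn$ is bounded in terms of that of $M'$.
\end{lemma}

\begin{proof}
Solve the equation successively modulo the terms of the lower central series of $N_-$. At each step, we must invert $\sigma-1$ on a sum of root spaces. On the root space of $-\beta$, this operator multiplies $z^k$ by the unit $q^k\tau^\beta-1$.
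\end{proof}

Let $\sn\in N_-(\C[[z]])$ be the solution of $\sigma(\sn)=\sn M$. Set $g=\sn\prod_iQ_i^{\check\alpha_i}$ and $\Psi_i=gv_i$. Then
\begin{equation}\label{E}
\sigma(g)=gE_1\cdots E_r,\qquad
E_i=\iota_i\begin{pmatrix}Q_i(qz)/Q_i(z)&0\\ \Lambda_i(z)&Q_i(z)/Q_i(qz)\end{pmatrix}.
\end{equation}
Thus $g$ is a gauge transformation between $Z$ and the $q$-connection $Z(E_1\cdots E_r)^{-1}$. Up to conventions, this is the Miura $q$-oper connection of \cite{FKSZ}.

\begin{Def}
The tuple $Q$ is a \emph{weak $q$-oper} if all $\Psi_i$ are polynomials. It is a \emph{$Z$-twisted Miura $(G,q)$-oper with regular singularities $\Lambda$}, or simply a \emph{$q$-oper}, if in addition no $\Psi_i$ has a zero.
\end{Def}

Let $\overline\cQ_m$ be the affine space of tuples with $\deg Q_i\le m_i$, and let $\cQ_m$ be the open subset where the degree is exactly $m$. The definition of a weak $q$-oper makes sense for $Q\in\cQ_m(R)$, with $R$ as in Lemma~\ref{solve}. The map $\sn\mapsto(\sn v_i)_i$ is a closed embedding. Hence, if the $\Psi_i$ are polynomials, then $\sn$ is rational and can be expanded at $\infty$. Lemma~\ref{solve} then bounds $\deg\Psi_i$ in terms of $m$ and $\deg\Lambda$. It follows that weak $q$-opers form a closed subscheme of $\cQ_m$, also when $\tau$ and $\Lambda$ vary. A zero of $\Psi_i$ is a root of $Q_i$, so the $q$-opers form an open subscheme of it. We denote this scheme by $\Op_m(\Lambda,Z)$.

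It is convenient to extend the indices to all integers. For $k=rn+i$ with $1\le i\le r$, put $Q_k(z)=Q_i(q^nz)$ and $\Lambda_k(z)=\tau_i^n\Lambda_i(q^nz)$. Indices on $v$, $V$, $f$, $y$, $\iota$, $\check\alpha$, $\omega$, and the Cartan matrix are read modulo $r$. Starting from $\sn_1=\sn$, define
\begin{equation}\label{gal}
\rho_k=\frac{\Lambda_k\prod_{k<l<k+r}Q_l^{-a_{lk}}}{Q_kQ_{k+r}},\qquad
\sn_{k+1}=\sn_ky_k(\rho_k),\qquad
g_k=\sn_k\prod_{k\le l<k+r}Q_l^{\check\alpha_l},\qquad \Psi_k=g_kv_k.
\end{equation}
Then $g_{k+r}=\sigma(g_k)$ and $g_kv_l=\Psi_l$ for $k\le l<k+r$. Moreover, $g_{k+1}=g_kE_k$, where $E_k$ is given by \eqref{E} with diagonal entries $(Q_{k+r}/Q_k)^{\pm1}$. In particular,
\begin{equation}\label{wedge}
\Psi_k\wedge\Psi_{k+r}=\Lambda_k\,g_k(v_k\wedge f_kv_k).
\end{equation}

\subsection{The extended $QQ$-system}

Let $\langle\gamma|\cdot\rangle$ be the coefficient of the standard extremal vector of weight $\gamma\in W_G\omega_i$. If $u\in W_G$ and $u\alpha_i>0$, then by \cite[Theorem 1.17]{FZ},
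\begin{equation}\label{FZ}
\langle u\omega_i|gv_i\rangle\langle us_i\omega_i|gf_iv_i\rangle-\langle us_i\omega_i|gv_i\rangle\langle u\omega_i|gf_iv_i\rangle=\prod_{j\ne i}\langle u\omega_j|gv_j\rangle^{-a_{ji}}\qquad(g\in G).
\end{equation}

\begin{lemma}\label{extend}
A weak $q$-oper over a field extends to a family of polynomials $Q_\gamma$, $\gamma\in\bigcup_iW_G\omega_i$, with $Q_\gamma(0)=1$ and $Q_{\omega_i}=Q_i$, such that whenever $\beta=u\alpha_i>0$,
\begin{multline}\label{QQ}
Q_{u\omega_i}(qz)Q_{us_i\omega_i}(z)-\tau^\beta Q_{u\omega_i}(z)Q_{us_i\omega_i}(qz)\\
=(1-\tau^\beta)\Lambda_i(z)\prod_{j>i}Q_{u\omega_j}(z)^{-a_{ji}}\prod_{j<i}Q_{u\omega_j}(qz)^{-a_{ji}}.
\end{multline}
\end{lemma}

\begin{proof}
We have $\Psi_{k+r}(z)=\omega_k(Z)Z^{-1}\Psi_k(qz)$. So \eqref{wedge} and \eqref{FZ} show that the polynomials $\langle\gamma|\Psi_i\rangle$ satisfy \eqref{QQ} up to a nonzero constant on the right. Setting $z=0$ and using induction on the length of $u$, we see that none of them vanishes at $0$. Divide each by its constant term.
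\end{proof}

\begin{Rem}
A $q$-oper gives a morphism $\varphi=gB_+$ from $\C$ to $G/B_+$. The flags $\varphi(z)$ and $Z^{-1}\varphi(qz)$ are joined by steps of types $1,\dots,r$, and the $i$th step degenerates exactly on the divisor of $\Lambda_i$. Conversely, any such $\varphi$ is represented by nowhere vanishing polynomial vectors which satisfy \eqref{QQ} up to constants. By the Bruhat decomposition, there is a $u$ for which all the components of weight $u\omega_j$ are nonzero at $0$, and \eqref{QQ} spreads this to every $u$. Thus our normalization only removes the action of $H$. For $\SL(N)$, after reordering the basis and inverting $Z$, the vector $\Psi_1$ is the section $s$ of \cite{KSZ}. Up to constants, $Q_k$ is their $\mathcal V_k$, and our $\Lambda_k(z)$ is their $\Lambda_k(q^{k-1}z)$.
\end{Rem}

We will control the roots of the $Q_\gamma$ by the following observation.

\begin{lemma}\label{fan}
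Let $d_\gamma\ge0$ be real numbers, and consider the relations
\begin{equation}\label{wall}
d_{u\omega_i}+d_{us_i\omega_i}+\sum_{j\ne i}a_{ji}d_{u\omega_j}=0.
\end{equation}
If they all hold, then $d=0$. If they hold whenever $u\alpha_i\ne\pm\alpha_p$, then $d_{\omega_j}=0$ for $j\ne p$.
\end{lemma}

\begin{proof}
Extend $d$ linearly to each Weyl chamber. Since $\omega_i+s_i\omega_i+\sum_{j\ne i}a_{ji}\omega_j=0$, relation \eqref{wall} says that the linear functions on the chambers of $u$ and $us_i$ agree. In the first case, $d$ is linear and nonnegative on the whole space. In the second, it is linear and nonnegative on the half-space $\langle\cdot,\check\alpha_p\rangle\ge0$, so it vanishes on the boundary.
\end{proof}

\begin{lemma}\label{bounds}
Let $(Q_\gamma)$ solve \eqref{QQ} over an algebraically closed field containing $\C$, with constant terms $1$. Assume that $\tau$ is nonresonant; some $\tau_i$ may vanish.
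\begin{enumerate}
\item The degrees of the $Q_\gamma$ are bounded in terms of $\deg\Lambda$.
\item Take a valuation, trivial on $\C$, for which $\tau$ and $\Lambda$ are integral and the reduction of $\tau$ is nonresonant. Then all $Q_\gamma$ are integral. If reduction preserves $\deg\Lambda$, then it preserves every $\deg Q_\gamma$.
\item If $\tau=0$, every root of $Q$ lies in the orbit of a root of $\Lambda$. If $\tau_j=0$ for all $j\ne p$, the same is true of the roots of $Q_j$ for $j\ne p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By nonresonance, the leading terms on the left of \eqref{QQ} do not cancel. So for $d_\gamma=\deg Q_\gamma$, the left side of \eqref{wall} equals $\deg\Lambda_i$. Summing over $u$ and inverting the Cartan matrix determines each $\sum_ud_{u\omega_i}$. This proves (1).

For (2), let $d_\gamma$ be the number of roots of $Q_\gamma$ of positive valuation, and suppose that some $d_\gamma>0$. Choose $c$ whose valuation is positive and smaller than that of all these roots. A scalar multiple of $Q_\gamma(cz)$ then reduces to $z^{d_\gamma}$, and $\Lambda_i(cz)$ reduces to $1$. Substitute $cz$ for $z$ in \eqref{QQ}. By nonresonance there is again no cancellation, so \eqref{wall} holds, which contradicts Lemma~\ref{fan}. Hence the $Q_\gamma$ are integral, and their reductions solve \eqref{QQ}. If $\deg\Lambda$ is preserved, the drops in degree satisfy \eqref{wall} and therefore vanish.

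For (3), fix an orbit containing no root of $\Lambda$, and let $d_\gamma$ count the roots of $Q_\gamma$ in it. Whenever $\tau^\beta=0$, equation \eqref{QQ} gives \eqref{wall}. Now apply Lemma~\ref{fan}.
\end{proof}

\subsection{$q$-opers and the XXZ Bethe ansatz}

The \emph{Bethe equations} for $Q$ are
\begin{equation}\label{BAE}
Q_i(qw)F_i(q^{-1}w)+\tau_iQ_i(q^{-1}w)F_i(w)=0\qquad\text{for each root $w$ of $Q_i$.}
\end{equation}
We call $Q$ \emph{nondegenerate} if its roots are simple, pairwise $q$-distinct, and $q$-distinct from those of $\Lambda$.

Let $Y_{i,a}$ be the tuple with $1-z/a$ in place $i$ and $1$ elsewhere. Every $\rho(\Lambda,Q)$ is a Laurent monomial in the $Y_{i,a}$, and $\rho(\Lambda,Q)$ and $\Lambda$ determine $Q$. A monomial is \emph{dominant} if it has no negative exponents. Put
\[
A_{i,a}^{-1}=\rho(1,Y_{i,a})=Y_{i,a}^{-1}Y_{i,a/q}^{-1}\prod_{j<i}Y_{j,a}^{-a_{ij}}\prod_{j>i}Y_{j,a/q}^{-a_{ij}}.
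\]
Let $\cK_p\subset\Z[Y_{i,a}^{\pm1}]$ be the subring generated by the $Y_{j,a}^{\pm1}$ with $j\ne p$ and by the $Y_{p,a}(1+A_{p,qa}^{-1})$. Set $\cK=\bigcap_p\cK_p$.

Suppose first that $G$ is simply laced. Choose integers $\xi_i$ with $\xi_j=\xi_i+1$ for adjacent nodes $i<j$. We identify our $Y_{i,a}$ with the variable of \cite{FR} for $U_{q^{1/2}}(\hat\fg)$ whose spectral parameter is $aq^{\xi_i/2}$. A finite-dimensional module $W$ then has a $q$-character $\chi_q(W)$ in our variables. If $W$ has highest weight $\lambda$, we let $W[m]$ be its subspace of weight $\lambda-\sum m_i\alpha_i$.

If $G$ has type $B_r$, $C_r$, $F_4$, or $G_2$, let $\tilde\fg$ have type $A_{2r-1}$, $D_{r+1}$, $E_6$, or $D_4$ respectively. Its nodes map onto those of $G$ in such a way that $a_{ij}=\sum_{\tilde\jmath\mapsto j}\tilde a_{\tilde\imath\tilde\jmath}$ for any $\tilde\imath\mapsto i$. We then take $W$ to be a module over the quantum affine algebra of $\tilde\fg$. We let $\chi_q(W)$ be its \emph{folded} $q$-character, obtained by substituting $Y_{\tilde\imath,a}\mapsto Y_{i,a}$. In defining $W[m]$, we add up the coefficients of the simple roots over each node.

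A \emph{string} is a tuple $Y_{p,a}Y_{p,qa}\cdots Y_{p,q^{l-1}a}$. The simple module with this highest monomial is a Kirillov--Reshetikhin module; in the folded case, we choose any node over $p$. For $l=1$, it is the fundamental module $W_{p,a}$, or simply $W_p$. In the folded case, these modules have the same characters as their counterparts for the twisted algebra ${}^L\hat\fg$ \cite{H3}. We need two facts.
\begin{enumerate}
\item[(Q1)] $\chi_q$ is multiplicative and takes values in $\cK$ \cite{FR,FM}; see \cite{FHR} for the folded case.
\item[(Q2)] For the module attached to a string $\Lambda$ as above, $\Lambda$ occurs once in $\chi_q$, and every other monomial is $\rho(\Lambda,Q)$ with $Q_p(q^la)=0$ \cite{Nak,H1}.
\end{enumerate}

Finally, let $\delta$ be the largest height of a difference of two weights of some $V_i$, and set
\[
\ell=|m|+\delta,\qquad P_Q(z)=\prod_{i}\prod_{|n|\le\ell}Q_i(q^nz)^\ell,\qquad L_m=\deg P_Q=\ell(2\ell+1)|m|.
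\]

\begin{theorem}\label{main}
Let $Z$ be nonresonant, let $\Lambda$ be any tuple, and let $m\in\Z^r_{\ge0}$.
\begin{enumerate}
\item $\Op_m(\Lambda,Z)$ is a finite local complete intersection. Its nondegenerate points are the nondegenerate solutions of \eqref{BAE}, with the same local rings.
\item Its length is at most $\dim\big(\bigotimes_iW_i^{\otimes\deg\Lambda_i}\big)[m]$. Equality holds if the roots of $\Lambda$ are simple and pairwise $q$-distinct.
\item There is an effective zero-cycle $C_m(\Lambda,\tau)$ of weak $q$-opers, depending algebraically on $\tau$, in which each $q$-oper occurs with multiplicity equal to the length of its local ring. It extends to $\tau=0$, and its degree is constant. Put
\[
\chi(\Lambda)=\sum_m\ \sum_{Q\in C_m(\Lambda,0)}\rho(\Lambda,Q),
\]
with multiplicities. Then $\chi(\Lambda)\in\cK$. If $\Lambda$ is a product of strings in distinct orbits and $W$ is the corresponding tensor product of Kirillov--Reshetikhin modules, then $\chi(\Lambda)=\chi_q(W)$. In particular, $\deg C_m(\Lambda,\tau)=\dim W[m]$.
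\item Let $\Lambda$ and $W$ be as in the last part of (3), and let $L\ge L_m$. Take $Z$ and a tuple $\Lambda'$ of degree $(L,\dots,L)$ to be very general. Then $\Op_m(\Lambda\Lambda',Z)$ is reduced, all its points are nondegenerate, and the Bethe equations for $\Lambda\Lambda'$ have exactly $\dim\big(W\otimes\bigotimes_iW_i^{\otimes L}\big)[m]$ nondegenerate solutions of degree $m$.
\end{enumerate}
\end{theorem}

Here, very general means outside countably many proper subvarieties. The proof occupies the next three sections.

\section{$q$-opers along an orbit}\label{s:local}

\subsection{Galleries and Bethe equations}

Let $\Bbbk\supset\C$ be an algebraically closed field, and let $R$ be a local Artin $\Bbbk$-algebra with residue field $\Bbbk$. We work over $R$, with a twist whose reduction is nonresonant. For $x\in\Bbbk^\times$, put $O=R[[z-x]]$ and $K=R((z-x))$. A vector over $O$ is \emph{primitive} if it is nonzero modulo the maximal ideal.

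Suppose that we are given sequences $\Lambda_k\in O$ and $Q_k\in O\cap K^\times$, with at most $|m|$ of the $Q_k$ nonunits of $O$. A \emph{gallery} is a sequence $\sn_k\in N_-(K)$ satisfying \eqref{gal} for which all $\Psi_k$ lie in $V_k\otimes O$. It is \emph{primitive} if all $\Psi_k$ are. We call an index $k$ \emph{regular} if $Q_k,\dots,Q_{k+r-1}$ are units. At a regular index we have $\sn_k\in N_-(O)$. Hence a gallery, if it exists, is unique up to left multiplication by $N_-(O)$.

\begin{lemma}\label{criterion}
A tuple $Q\in\cQ_m(R)$ is a weak $q$-oper if and only if the expansions of $\Lambda_k$ and $Q_k$ admit a gallery at every $x$. It is a $q$-oper if and only if these galleries are primitive. It suffices to check one point $x$ in each orbit containing a root of $Q$.
\end{lemma}

\begin{proof}
A weak $q$-oper gives galleries by expansion. The map $\sigma$ takes galleries at $qx$ to galleries at $x$, with indices shifted by $r$. On an orbit without roots, a primitive gallery always exists. This gives the last assertion.

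Conversely, suppose that galleries exist. The class of $\sn_1$ in $N_-(O)\backslash N_-(K)$ is trivial unless $x$ is a root of $Q$. By partial fractions and induction along the lower central series, there is a rational $N_-$-valued function $\sn'$, regular at $0$, which has this class at every $x$. Both $\sigma(\sn')$ and $\sn'M$ represent the class of $\sn_{r+1}$. Therefore $M'=\sn'M\sigma(\sn')^{-1}$ lies in $N_-(R[z])$. Lemma~\ref{solve} gives $\sn''\in N_-(R[z])$ with $\sigma(\sn'')=\sn''M'$. Then $\sn''\sn'$ solves $\sigma(\sn)=\sn M$, so it equals $\sn$. Its expansions are galleries, so the rational functions $\Psi_i$ have no finite poles. They are nowhere zero exactly when the galleries are primitive.
\end{proof}

\begin{lemma}\label{locality}
The existence of a gallery is not affected if each $\Lambda_k$ is changed by a multiple of $\prod_{|l-k|\le r|m|}Q_l^\delta$.
\end{lemma}

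\begin{proof}
Existence can be checked separately between consecutive regular indices $k_0<k_1$, starting from $\sn_{k_0}=1$. We have $k_1-k_0\le r|m|+1$. Let $\Pi=\prod_{k_0\le l<k_1}Q_l$. For $k_0\le k<k_1$, we have $\rho_k\in\Pi^{-1}O$, and $\rho_k$ changes by an element of $\Pi^{\delta-1}O$. For $k_0\le k\le k_1$, the matrix entries of $\sn_k$ in each $V_j$ are polynomials of degree at most $\delta$ in these functions. So they change by elements of $O$.
\end{proof}

For $k=rn+i$, the product in this lemma divides $P_Q(q^nz)$.

\begin{lemma}\label{bethe}
Suppose that the roots of the reduction of $Q$ are simple and pairwise $q$-distinct. Then $Q$ is a weak $q$-oper if and only if \eqref{BAE} holds. In that case, it is a $q$-oper if $\Lambda_i(q^{-1}w)$ is a unit for all $i$ and all roots $w$ of $Q_i$.
\end{lemma}

\begin{proof}
Work at a root of $Q_i$, so that $Q_i$ is the only nonunit among the $Q_k$. Start from $\sn_{i-r}=1$. The function $\rho_{i-r}$ has at most a simple pole. For $i-r<l<i$, the function $\rho_l$ is divisible by $Q_i^{-a_{il}}$. By the Serre relations, $y_i(\rho_{i-r})y_l(\rho_l)y_i(-\rho_{i-r})\in N_-(O)$. Hence $\sn_l\in N_-(O)y_i(\rho_{i-r})$ for $i-r<l\le i$. The corresponding $\Psi_l$ are regular, and they are primitive if $Q_i\rho_{i-r}$ is a unit. Finally, $\sn_{i+1}\in N_-(O)y_i(\rho_{i-r}+\rho_i)$, and the index $i+1$ is regular. So a gallery exists if and only if $\tau_i^{-1}\rho_i(z/q)+\rho_i(z)$ has no pole. This is \eqref{BAE}.
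\end{proof}

\begin{lemma}\label{nodefect}
If the roots of $\Lambda$ are simple and pairwise $q$-distinct, every weak $q$-oper is a $q$-oper.
\end{lemma}

\begin{proof}
Let $d_k$ be the order of vanishing of $\Psi_k$ at $x$. The vector $v_k\wedge f_kv_k$ is a highest weight vector of the same weight as $\bigotimes_{k<l<k+r}v_l^{\otimes(-a_{lk})}$. So \eqref{wedge} gives
\[
d_k+d_{k+r}\le\ord_x\Lambda_k-\sum_{k<l<k+r}a_{lk}d_l.
\]
If $k$ and $k'$ are the first and last indices with $d>0$, it follows that $\Lambda_{k-r}$ and $\Lambda_{k'}$ both vanish at $x$. This contradicts the hypothesis.
\end{proof}

\subsection{Frames and deformations}

A \emph{frame} is a sequence $\hat g_k\in G(O)$ such that
\[
\hat g_{k+1}=\hat g_k\iota_k(U_k),\qquad U_k=\begin{pmatrix}T_k&*\\ \Lambda_k&*\end{pmatrix}\in\SL(2,O),\qquad \langle\omega_k|\hat g_kv_k\rangle=Q_k.
\]
For a frame, we have
\begin{equation}\label{rec}
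Q_{k+r}=T_kQ_k+\Lambda_kR_k,\qquad R_k=\langle\omega_k|\hat g_kf_kv_k\rangle.
\end{equation}

\begin{lemma}\label{frames}
A primitive gallery exists if and only if a frame exists.
\end{lemma}

\begin{proof}
Given a primitive gallery, take $\hat g_k=g_k$ for $k\ll0$. Suppose that $\hat g_k\in g_kN_+(K)\cap G(O)$ has been found. Then $g_{k+1}\in\hat g_k\iota_k(U')N_+(K)$, where $U'\in\SL(2,K)$ has first column $(T_k,\Lambda_k)$ for some $T_k\in K$. Since $\Psi_{k+r}=\hat g_k(T_kv_k+\Lambda_kf_kv_k)$ is regular and primitive, this column is a primitive vector of $O^2$. Complete it to $U_k\in\SL(2,O)$ and continue.

Given a frame, the principal minors of $\hat g_k$ are $Q_k,\dots,Q_{k+r-1}$. Hence $\hat g_k\in g_kN_+(K)$ for a unique $g_k\in B_-(K)$, whose $H$-component is as in \eqref{gal}. The element $g_k^{-1}g_{k+1}$ lies in $B_-\cap N_+\iota_k(U_k)N_+$. It is therefore the image under $\iota_k$ of a lower triangular matrix with lower left entry $\Lambda_k$. Comparing $H$-components shows that it equals $E_k$. The $g_k$ thus give a gallery, and $\Psi_k=\hat g_kv_k$ is primitive.
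\end{proof}

We now fix $\Lambda$ and add variable singularities. Let $\cS$ be the spectrum of the localization of $\C[\tau_1,\dots,\tau_r]$ at all $1-q^k\tau^\beta$. It is a regular Noetherian scheme. Let $\cS^\circ$ be the open subset where no $\tau_i$ vanishes. For $L\ge L_m$, let $\cT_L$ be the affine space of tuples $\Lambda'$ with all $\deg\Lambda'_i\le L$. Let
\[
X\subset\cQ_m\times\cS^\circ\times\cT_L
\]
be the scheme of $q$-opers with singularities $\Lambda\Lambda'$.

Let $\cQ_m'\subset\cQ_m$ be the open subset on which the roots are simple, no two roots have ratio $q$, and neither $w$ nor $w/q$ is a root of $\Lambda$ for any root $w$. Let $\cB\subset\cQ_m'\times\cS\times\cT_L$ be the scheme defined by the Bethe equations for $\Lambda\Lambda'$. The equation at a root $w$ of $Q_i$ is a linear relation between $\Lambda'_i(w)$ and $\Lambda'_i(w/q)$, in which the second coefficient is nonzero. So $\cB$ is an affine bundle over $\cQ_m'\times\cS$. It is irreducible, and it is smooth over $\cS$ of relative dimension $\dim\cT_L$. For $m\ne0$ we have $L>2|m|$, so no value $\Lambda'_j(q^nw)$ vanishes identically on $\cB$. Hence the generic point of $\cB$ is nondegenerate for $\Lambda\Lambda'$. By Lemma~\ref{bethe}, it lies in $X$.

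\begin{prop}\label{smooth}
The scheme $X$ is smooth over $\cS^\circ$ and irreducible, and it has the same generic point as $\cB$.
\end{prop}

\begin{proof}
Let $R\to\bar R$ be a surjection of Artin algebras as above. Take a point of $X(\bar R)$ and a lift of its twist to $R$. In each orbit containing a root of $Q$, choose a point $x$ and a frame. Lift one $\hat g_k$ and all the $U_k$ to $R$. We require only that for $k=rn+i$, the lower left entry of the lifted $U_k$ be a product of $\Lambda_i(q^nz)$ with a lift of $\tau_i^n\Lambda_i'(q^nz)$. This is possible because a primitive column and its completion to $\SL(2)$ can be lifted in turn. We obtain frames over $R$, with principal minors $Q_k^{\mathrm{loc}}$.

By Weierstrass preparation, there is a unique lift $Q\in\cQ_m(R)$ such that $Q_k/Q_k^{\mathrm{loc}}$ is a unit for all chosen $x$ and all $k$. These units reduce to $1$ over $\bar R$. Replace $Q_k^{\mathrm{loc}}$ by $Q_k$, and multiply each $\Lambda_k$ by the unit which keeps $\rho_k$ unchanged. There is still a primitive gallery. Since $L\ge\deg P_Q$, the Chinese remainder theorem gives a lift $\Lambda'\in\cT_L(R)$ which induces the new $\Lambda_k$ modulo $P_Q(q^nz)$ at all chosen $x$. By Lemmas~\ref{criterion} and~\ref{locality}, we have lifted our point to $X(R)$. This proves smoothness.

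Now take the generic point of a component of $X$, with $\Bbbk$ an algebraic closure of its residue field. A tangent vector there with $\tau$ fixed is a derivation $D$ of $\Bbbk$ over $\C(\tau)$. Let $x$ be a root of $Q$. Along $D$, each $Q_k$ deforms to a unit times $(z-x-\epsilon Dx)^{\mu_k}$, where $\mu_k=\ord_xQ_k$ and $\epsilon^2=0$. On the other hand, we have just seen that lifts of the frame to $\Bbbk[\epsilon]$ give tangent vectors.

Let $k$ be the first index with $\mu_k>0$. Add $\epsilon$ to $T_{k-r}$. By \eqref{rec}, the value of $Q_k^{\mathrm{loc}}$ at $x$ becomes a nonzero multiple of $\epsilon$. This forces $\mu_k=1$ and $Dx\ne0$. In particular $x\notin\C$, so the orbit of $x$ contains no root of $\Lambda$.

Suppose that there is a second index $k'$ with $\mu_{k'}>0$. If $k'-r\ne k$, then $Q_{k'-r}$ is a unit, and we add $\epsilon$ to $T_{k'-r}$. If $k'-r=k$, then \eqref{FZ} with $u=1$ shows that $R_k$ is a unit, and we add $\epsilon$ to the lower left entry of $U_k$. This is allowed because $\Lambda$ has no root on the orbit. In both cases $Q_k^{\mathrm{loc}}$ is unchanged, so $Dx=0$. However, the value of $Q_{k'}^{\mathrm{loc}}$ at $x$ becomes nonzero, which is a contradiction.

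Thus the roots of $Q$ are simple, pairwise $q$-distinct, and $q$-distinct from those of $\Lambda$. By Lemma~\ref{bethe}, $X$ and $\cB$ have the same completed local ring at our point, which is therefore the generic point of $\cB$.
\end{proof}

\section{Scaling limits of the twist}\label{s:lim}

\subsection{The cycle of $q$-opers}

We identify points of a symmetric power with effective zero-cycles.

\begin{prop}\label{cycle}
The map $X\to\cS^\circ\times\cT_L$ is flat, and its fibers are finite local complete intersections. There is a morphism $\bc=\bc_\Lambda:\cS\times\cT_L\to\Sym^d\overline\cQ_m$ with the following properties.
\begin{enumerate}
\item Its generic value is the generic fiber of $X$, which is reduced and is a single Galois orbit.
\item Every point of $\bc(\tau,\Lambda')$ extends to a solution of \eqref{QQ} for $\Lambda\Lambda'$. If $\tau\in\cS^\circ$ and the point has degree $m$, it is a weak $q$-oper.
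\item Each $q$-oper of degree $m$ occurs with multiplicity equal to the length of its local ring.
\item The number of points of degree exactly $m$, counted with multiplicity, depends only on $\deg\Lambda'$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{extend} and~\ref{bounds}(2), the coordinates of any point of a fiber are integral for every valuation trivial on the ground field. They are therefore algebraic, and the fiber is finite. By Proposition~\ref{smooth}, the source and target are smooth over $\cS^\circ$ of the same relative dimension. Hence the map is flat, and its fibers are local complete intersections.

The generic fiber is the spectrum of a field extension, of degree $d$ say. By Lemma~\ref{bounds}(2), the coefficients of the $Q_\gamma$ lie in every valuation ring containing the coordinate ring of $\cS\times\cT_L$. So they are integral over it. As this ring is normal, it contains all symmetric polynomials in the coordinates of the $d$ geometric points. This defines $\bc$ and proves (1).

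Any value of $\bc$ is obtained by reducing the generic points along a valuation, and (2) follows. The closure of $X$ in $\overline\cQ_m\times\cS\times\cT_L$ is finite over the base and contains $X$ as an open subscheme. Over the strict henselization of the base at a point, it splits into local pieces, and the multiplicities in $\bc$ are their generic ranks. At a point of $X$, the piece is flat, so its rank is the length of its fiber. This proves (3). Finally, tuples $\Lambda'$ of a given degree form an irreducible set, and specialization within it preserves the degrees of the points by Lemma~\ref{bounds}(2). This proves (4).
\end{proof}

\begin{Def}
Take $L=L_m$. We let $C_m(\Lambda,\tau)$ be the part of $\bc(\tau,1)$ consisting of tuples of degree exactly $m$. We write $\mu(\Lambda;Q)$ for the multiplicity of $Q$ in $C_m(\Lambda,0)$, where $m=\deg Q$.
\end{Def}

Since $\cQ_m$ is open in $\overline\cQ_m$ and degrees are preserved as $\tau$ varies, $C_m(\Lambda,\cdot)$ is a morphism from $\cS$ to a symmetric power of $\cQ_m$. By Lemma~\ref{bounds}(1), it vanishes for all but finitely many $m$. Thus
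\[
\chi(\Lambda)=\sum_Q\mu(\Lambda;Q)\rho(\Lambda,Q)
\]
is a finite sum. Clearly $\mu(\Lambda;1)=1$.

\begin{lemma}\label{stable}
Let $L\ge L_m$. For very general $(\tau,\Lambda')\in\cS\times\cT_L$, the cycle $C_m(\Lambda\Lambda',\tau)$ is reduced, and all its points are nondegenerate $q$-opers.
\end{lemma}

\begin{proof}
Let $\overline\cB_L$ be the closure of $\cB$ in $\cQ_m\times\cS\times\cT_L$. The Bethe equations depend on $\Lambda'$ only modulo $P_Q$, and each class modulo $P_Q$ has a unique representative in $\cT_{L_m}$. Reduction modulo $P_Q$ is a smooth map $\cQ_m\times\cT_L\to\cQ_m\times\cT_{L_m}$, so $\overline\cB_L$ is the preimage of $\overline\cB_{L_m}$. Hence for $L'\ge L$, the restriction of $\overline\cB_{L'}$ to $\cT_L$ is $\overline\cB_L$.

The points of $C_m(\Lambda\Lambda',\tau)$ are limits of Bethe solutions for $\Lambda\Lambda'\Lambda''$ as $\Lambda''\to1$. They lie in $\overline\cB_{L+L_m}$, and so in $\overline\cB_L$. This scheme is irreducible of the same dimension as $\cS\times\cT_L$. A very general fiber therefore avoids the countably many proper closed subsets on which $Q$ is degenerate, as well as the complement of the \'etale locus of $X$. Now apply Proposition~\ref{cycle}(3).
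\end{proof}

\subsection{Factorization at zero twist}

\begin{lemma}\label{factor}
Let $L\ge L_m$, and let $\Lambda'$ be the generic point of $\cT_L$.
\begin{enumerate}
\item A tuple $Q\in\cQ_m(\C)$ has multiplicity $\mu(\Lambda;Q)$ in $\bc(0,\Lambda')$.
\item If the roots of $\Lambda^1$ and $\Lambda^2$ lie in disjoint sets of orbits, then $\chi(\Lambda^1\Lambda^2)=\chi(\Lambda^1)\chi(\Lambda^2)$.
\item Let $I$ be a set of roots of $\Lambda'_p$, and let $Q$ be a complex tuple such that $Q\prod_{b\in I}Y_{p,qb}$ has degree $m$. This product has multiplicity $\mu(\Lambda;Q)$ in $\bc(0,\Lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{bounds}(3), a point of $\bc(0,\Lambda')$ either is defined over $\C$ or has a root in the orbit of a root of $\Lambda'$. In the second case, its degree drops as $\Lambda'\to1$. This proves (1) for $L=L_m$.

Let $\mathcal O\subset\C(\tau)$ be the discrete valuation ring of the order of vanishing at $\tau=0$. Take the closure of $\cB$ in $\cQ_m\times\cT_L$ over $\mathcal O$, and let $\Gamma$ be the cycle of its special fiber. The fiber of $\Gamma$ over the generic point of $\cT_L$ is $\bc(0,\Lambda')$. So the multiplicities in question are coefficients of components of $\Gamma$.

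Write $m=m^1+m^2$ and $\Lambda=\Lambda^1\Lambda^2$. For $a=1,2$, let $\cB^a$ and $\Gamma^a$ be the objects attached to $\Lambda^a$, $m^a$, and $\cT^a=\cT_{L_{m^a}}$. Let $\mathcal U$ be the open set of pairs $(Q^1,Q^2)$ such that $P_{Q^1}$ is prime to $P_{Q^2}$ and $\Lambda^2$, and $P_{Q^2}$ is prime to $\Lambda^1$. Multiplication $\mathcal U\to\cQ_m$ is \'etale. Define
\[
\Phi:\mathcal U\times\cT_L\to(\cQ_{m^1}\times\cT^1)\times(\cQ_{m^2}\times\cT^2)
\]
by keeping $Q^1$ and $Q^2$ and sending $\Lambda'$ to
\[
\Lambda'\rho(\Lambda^2,Q^2)\bmod P_{Q^1},\qquad \Lambda'\rho(\Lambda^1,Q^1)\bmod P_{Q^2}.
\]
Since $L\ge L_{m^1}+L_{m^2}$, this is a surjective affine linear map for fixed $Q^1$ and $Q^2$. Hence $\Phi$ is smooth.

The Bethe equations say that $\rho_i(z/q)+\tau_i\rho_i(z)$ has no poles at the roots of $Q_i$, and $\rho$ is multiplicative. So the pullback of $\cB$ to $\mathcal U\times\cT_L$ is the preimage under $\Phi$ of $\cB^1\times_\cS\cB^2$. Flat closures over $\mathcal O$, and the cycles of their special fibers, commute with products and with smooth pullback. Therefore the pullback of $\Gamma$ equals $\Phi^*(\Gamma^1\times\Gamma^2)$.

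For complex $(Q^1,Q^2)\in\mathcal U$, it follows that the coefficient of $\{Q^1Q^2\}\times\cT_L$ in $\Gamma$ is $\mu(\Lambda^1;Q^1)\mu(\Lambda^2;Q^2)$. Taking $\Lambda^2=Q^2=1$ proves (1) for all $L$. The general case gives (2), because by Lemma~\ref{bounds}(3) only tuples with roots in the orbits of the singularities contribute.

For (3), take $\Lambda^2=1$, $Q^1=Q$, and $Q^2=\prod_{b\in I}Y_{p,qb}$. Near $Q^2$, the scheme $\cB^2$ is closed and smooth over $\cS$. At $\tau=0$, it is cut out by the vanishing of the $p$th singularity polynomial at the points $w/q$. So $\Gamma^2$ has coefficient one there. Our point is a generic point of the preimage of $(\{Q\}\times\cT^1)\times\Gamma^2$, and its coefficient is $\mu(\Lambda;Q)$.
\end{proof}

\section{$q$-opers and $q$-characters}\label{s:char}

\subsection{The case of $\SL(2)$}

In this subsection $r=1$, and we write $\mu_1$ for $\mu$. A polynomial $Q$ is a weak $q$-oper with singularities $\Theta$ if and only if
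\begin{equation}\label{sl2}
Q(qz)\widetilde Q(z)-\tau Q(z)\widetilde Q(qz)=(1-\tau)\Theta(z)
\end{equation}
for some polynomial $\widetilde Q$, which is then unique. Indeed, $\Psi=(Q,\widetilde Q/(\tau-1))$. It is a $q$-oper if and only if $Q$ and $\widetilde Q$ are coprime.

Fix $\Theta\in\C[z]$. Below, $S$ runs over the polynomials with $S(0)=1$ such that $\Theta_S=\Theta/(S(z)S(qz))$ is a polynomial. In the semigroup ring of polynomials with constant term $1$, put
\[
\nu(\Theta)=\sum_Q\mu_1(\Theta;Q)[Q],\qquad \pi(\Theta)=\prod_{\Theta(a)=0}\big(1+[1-z/(qa)]\big),
\]
where the roots are taken with multiplicity. Every $Q$ occurring in $\nu(\Theta)$ satisfies $Q(qz)\mid\Theta$.

\begin{lemma}\label{decomp}
Let $n=\deg\Theta$, let $L$ be large, and let $(\tau,\Lambda')$ be the generic point of $\cS\times\cT_L$. Let $\cC$ be an effective zero-cycle, defined over a purely transcendental extension of $\C(\tau,\Lambda')$, which consists of weak $q$-opers of degree $n$ with singularities $\Theta\Lambda'$. Then
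\[
\cC=\sum_Sk_S\,S\cdot\bc_{\Theta_S}(\tau,\Lambda')
\]
for integers $k_S\ge0$, where $\bc_{\Theta_S}$ is taken in degree $n-\deg S$. Moreover, let $Q\in\C[z]$ have constant term $1$ and degree at most $n$, and let $I$ be a set of $n-\deg Q$ roots of $\Lambda'$. At $\tau=0$, the multiplicity of $Q\prod_{b\in I}(1-z/(qb))$ in $\cC$ is the coefficient of $[Q]$ in $\sum_Sk_S[S]\nu(\Theta_S)$.
\end{lemma}

\begin{proof}
For a point $Q$ of $\cC$, let $S=\gcd(Q,\widetilde Q)$. By \eqref{sl2}, $S(z)S(qz)$ divides $\Theta\Lambda'$. Each root of $\Lambda'$ is $q$-distinct from all other roots of $\Theta\Lambda'$, so $S(z)S(qz)$ divides $\Theta$. Thus $Q/S$ is a $q$-oper with singularities $\Theta_S\Lambda'$. For each $S$, these $q$-opers form one Galois orbit by Proposition~\ref{cycle}(1), and this remains true over a purely transcendental extension. So they occur in $\cC$ with a common multiplicity $k_S$. The last assertion follows from Lemma~\ref{factor}(3).
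\end{proof}

\begin{lemma}\label{rankone}
$\nu(\Theta)$ is an integer combination of the elements $[S]\pi(\Theta_S)$.
\end{lemma}

\begin{proof}
Consider the morphism $\bc_1$ in degree $n$ on $\cS\times\cT_{L+n}$; here there are no fixed singularities. For generic $\Lambda''$, the points of $\bc_1(0,\Lambda'')$ are the polynomials $Q$ of degree $n$ with $Q(qz)\mid\Lambda''$. Each has multiplicity one by Lemma~\ref{factor}(3). So $\bc_1(0,\Lambda'')$ is the sum over all $n$-element subsets of the roots of $\Lambda''$. By specialization, this remains true for $\Lambda''=\Theta\Lambda'$.

Apply Lemma~\ref{decomp} to $\cC=\bc_1(\tau,\Theta\Lambda')$. We obtain $\pi(\Theta)=\sum_Sk_S[S]\nu(\Theta_S)$. The scheme of $q$-opers with singularities $\Theta\Lambda'$ is reduced, so $k_1=1$ by Proposition~\ref{cycle}(3). The lemma follows by induction on $\deg\Theta$.
\end{proof}

\subsection{Generalization to $G$}

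\begin{prop}\label{screen}
For every tuple $\Lambda$, we have $\chi(\Lambda)\in\cK$.
\end{prop}

\begin{proof}
Fix a node $p$ and a complex tuple $Q^\circ$ with $Q_p^\circ=1$. Let $\Theta$ be the polynomial $F_p$ of \eqref{rho} for $(\Lambda,Q^\circ)$. Let $\nu^\circ=\sum\mu(\Lambda;Q)[Q_p]$, where the sum runs over the tuples $Q$ which agree with $Q^\circ$ away from $p$. By \eqref{QQ} at $\tau=0$, every $Q_p$ occurring here has degree at most $\deg\Theta$.

Take $m_j=\deg Q_j^\circ$ for $j\ne p$, take $m_p=\deg\Theta$, and let $L$ be large. Evaluate $\bc_\Lambda$ at the point where $\tau_j=0$ for $j\ne p$ while $\tau_p$ and $\Lambda'$ are generic. Let $\cC$ be the subcycle of points with $Q_j=Q_j^\circ$ for all $j\ne p$. It is defined over $\C(\tau_p,\Lambda')$. By \eqref{QQ} with $u=1$ and $i=p$, the $p$th entries of its points are weak $(\SL(2),q)$-opers with singularities $\Theta\Lambda'_p$.

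By Lemma~\ref{bounds}(3), for every point of the full cycle, the entries $Q_j$ with $j\ne p$ are algebraic over $\C(\Lambda')$. They do not move when we specialize $\tau_p$ to $0$. Hence $\cC$ specializes to the entire part of $\bc_\Lambda(0,\Lambda')$ on which $Q_j=Q_j^\circ$ for $j\ne p$. Computing its multiplicities both by Lemma~\ref{factor}(3) and by Lemma~\ref{decomp}, we find $\nu^\circ=\sum_Sk_S[S]\nu(\Theta_S)$.

By Lemma~\ref{rankone}, $\nu^\circ$ is an integer combination of the $[S]\pi(\Theta_S)$. Let $Q^S$ be $Q^\circ$ with its $p$th entry replaced by $S$. The term $[S]\pi(\Theta_S)$ contributes
\[
\rho(\Lambda,Q^S)\prod_{\Theta_S(a)=0}(1+A_{p,qa}^{-1})
\]
to $\chi(\Lambda)$. The $p$th entry of $\rho(\Lambda,Q^S)$ is $\Theta_S$, so this element lies in $\cK_p$. Summing over $Q^\circ$ gives $\chi(\Lambda)\in\cK_p$.
\end{proof}

The next lemma is due to Frenkel and Mukhin \cite{FM}. We include the proof, which also applies in the folded case.

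\begin{lemma}\label{unique}
An element of $\cK$ with no dominant monomials is zero.
\end{lemma}

\begin{proof}
Give $Y_{i,a}$ the degree $\langle\check\omega_i,\sum_{\beta>0}\beta\rangle$, so that every $A_{i,a}$ has degree $2$. The ring $\cK_p$ is spanned by products of its generators. Each such product has a single term of top degree. This term determines the product and has no negative exponents at $p$. So the terms of top degree of a nonzero element of $\cK$ are dominant.
\end{proof}

\begin{prop}\label{string}
If $\Lambda=Y_{p,a}Y_{p,qa}\cdots Y_{p,q^{l-1}a}$ and $W$ is its Kirillov--Reshetikhin module, then $\chi(\Lambda)=\chi_q(W)$.
\end{prop}

\begin{proof}
Write $\widetilde Q_i=Q_{s_i\omega_i}$. At the generic point of $\cB$, the polynomial $Q_p$ has no roots in the orbit of $a$. Equation \eqref{QQ} at the roots of $\Lambda_p$ shows that $\tau_p^n\widetilde Q_p(q^na)/Q_p(q^na)$ is the same for all $0\le n\le l$. Clearing denominators and specializing, we see that every point $Q$ of $C_m(\Lambda,0)$ satisfies
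\begin{equation}\label{closed}
Q_p(q^la)\widetilde Q_p(q^na)=0\qquad(0\le n<l).
\end{equation}

Suppose that $Q\ne1$. Its roots lie in the orbit of $a$. Let $k=r(n+1)+i$ be the first index with $Q_k(a)=0$. At $\tau=0$, we have $Q_i(qz)\widetilde Q_i(z)=F_i(z)$. By the choice of $k$, the only factor of $F_i$ which can vanish at $q^na$ is $\Lambda_i$. Hence $i=p$ and $0\le n<l$. This zero is simple, so $\widetilde Q_p(q^na)\ne0$, and \eqref{closed} gives $Q_p(q^la)=0$.

Now let $Q$ be any tuple with $Q_p(q^la)=0$, and let $k=rn+i$ be the last index with $Q_k(a)=0$. Then $k\ge rl+p$, so $\Lambda_i(q^na)\ne0$. It follows that $\rho_i$ has a pole at $q^na$, and $\rho(\Lambda,Q)$ is not dominant. By this and (Q2), $\chi(\Lambda)$ and $\chi_q(W)$ both have $\Lambda$ as their only dominant monomial, with coefficient one. They are equal by (Q1), Proposition~\ref{screen}, and Lemma~\ref{unique}.
\end{proof}

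\begin{proof}[Proof of Theorem~\ref{main}]
The scheme $\Op_m(\Lambda,Z)$ is the fiber of $X$ over $(\tau,1)$. So (1) follows from Proposition~\ref{cycle} and Lemma~\ref{bethe}. Part (3) follows from Propositions~\ref{cycle}, \ref{screen}, and~\ref{string} together with Lemma~\ref{factor}(2). Part (4) follows from Lemma~\ref{stable} and from (3) applied to $\Lambda\Lambda'$.

If the roots of $\Lambda$ are simple and pairwise $q$-distinct, then Lemma~\ref{nodefect} shows that $C_m(\Lambda,\tau)$ is the cycle of $\Op_m(\Lambda,Z)$. The equality in (2) now follows from (3). For arbitrary $\Lambda$, take $L$ large and consider the degree $m$ part of $\bc_1(\tau,\Lambda)$. It contains the cycle of $\Op_m(\Lambda,Z)$, and its degree depends only on $\deg\Lambda$. When the roots of $\Lambda$ are simple and pairwise $q$-distinct, it equals that cycle by Lemma~\ref{nodefect}. This gives the inequality.
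\end{proof}

\section{The spectrum of the XXZ model and $q$-opers}\label{s:spec}

\subsection{Transfer matrices and Baxter operators}

In this section, $G$ is simply laced. Let $W$ be a tensor product of simple finite-dimensional $U_{q^{1/2}}(\hat\fg)$-modules, with highest monomial $\Lambda$. For a finite-dimensional module $V$, the twisted transfer matrix $t_V(z)$ is the weighted trace over $V(z)$ of the universal $R$-matrix \cite{FH}. Its coefficients commute, lie in the negative Borel subalgebra, and are Laurent polynomials in the twist. On each weight space $W[m]$, we normalize the twist so that $t_V(0)$ acts as the trace of $Z$ on $V$. Let $\Sigma(W[m],Z)$ be the cycle of joint eigenvalues of the $t_V(z)$, each counted with the dimension of its generalized eigenspace.

We use the following results, written in our normalization. On $W[m]$ there are Baxter operators, one for each node $i$, which commute with each other and with the $t_V(z)$. They are polynomials in $z$ of degree at most $m_i$, with constant term $1$, whose coefficients are formal power series in $\tau$ \cite[Section 5]{FH}. They have three properties.
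\begin{enumerate}
\item[(B1)] At $\tau=0$, their joint eigenvalues are the tuples $Q$ of degree $m$ for which $\rho(\Lambda,Q)$ occurs in $\chi_q(W)$, with the same multiplicities \cite[Section 5]{FH}.
\item[(B2)] On the generalized eigenspace of a joint eigenvalue $Q$, the eigenvalue of $t_V(z)$ is obtained from $\chi_q(V)$ by substituting
\[
Y_{i,a}\mapsto\omega_i(Z)\,\phi_i(az)\,\frac{Q_i(c_iaz)}{Q_i(qc_iaz)}.
\]
Here $c_i$ is a fixed power of $q^{1/2}$, and $\phi_i$ is a power series with constant term $1$ whose coefficients are universal polynomials in those of $\Lambda$ \cite[Theorem 5.11]{FH}.
\item[(B3)] Every joint eigenvalue $Q$ satisfies \eqref{BAE} \cite{FJMM}.
\end{enumerate}
For any tuple $Q$, let $\cE(Q)$ be the system of series given by the substitution in (B2).

\begin{lemma}\label{recover}
For very general $Z$, the map $\cE$ is injective. The coefficients of $Q$ are polynomials, with coefficients in $\C(\tau)$, in those of $\Lambda$ and of the series $\omega_j(Z)^{-1}\cE_{W_j}(Q)$.
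\end{lemma}

\begin{proof}
For $n>0$, the coefficients of $z^n$ in these $r$ series are linear in the coefficients of $z^n$ in $Q_1,\dots,Q_r$, up to terms involving $\Lambda$ and lower coefficients of $Q$. The matrix of this linear map is polynomial in the $\tau_i^{-1}$. When all $\tau_i^{-1}$ vanish, only the highest monomials contribute, and the matrix is diagonal with entries that are nonzero multiples of $1-q^n$. It is therefore invertible over $\C(\tau)$, and we can solve recursively.
\end{proof}

\subsection{The $q$-Langlands correspondence}

\begin{theorem}\label{spectral}
Let $G$ be simply laced, and let $W$ be the simple module with highest monomial $\Lambda$. For every nonresonant $Z$ and every $m$, the cycle
\[
\Sigma(W[m],Z)-\cE_*C_m(\Lambda,\tau)
\]
is effective. In particular, every $q$-oper gives a joint eigenvalue of the transfer matrices on $W$. If $\Lambda$ is the only dominant monomial of $\chi_q(W)$, then $\chi(\Lambda)=\chi_q(W)$ and this cycle is zero.
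\end{theorem}

\begin{proof}
Let $L=L_m$, let $(\tau,\Lambda')$ be generic, and let $W'$ be the tensor product of $W$ with the modules $W_{i,b}$, where $b$ runs over the roots of $\Lambda'_i$. The product of the added factors has a unique dominant monomial. It is therefore simple, and it does not depend on the order of the factors. So the joint spectrum of the operators $\omega_j(Z)^{-1}t_{W_j}(z)$ on $W'[m]$ is defined over $\C(\tau,\Lambda')$. By (B2) and Lemma~\ref{recover}, the same is true of the cycle $\Sigma'$ of joint eigenvalues of the Baxter operators.

For each $i$, choose a set $I_i$ of $m_i$ roots of $\Lambda_i'$. By (B1), some point $Q$ of $\Sigma'$ reduces at $\tau=0$ to $\prod_i\prod_{b\in I_i}Y_{i,qb}$. Then $Q\in\cQ'_m$, so by (B3), $Q$ lies in the generic fiber of $\cB$. That fiber is a single Galois orbit. Hence
\begin{equation}\label{ineq}
\Sigma'\ge\bc_\Lambda(\tau,\Lambda').
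\end{equation}

Set $\tau=0$ in \eqref{ineq} and compare the multiplicities of complex tuples. By (B1) and Lemma~\ref{factor}(1), each coefficient of $\chi(\Lambda)$ is at most the corresponding coefficient of $\chi_q(W)$. If $\chi_q(W)$ has only one dominant monomial, Proposition~\ref{screen} and Lemma~\ref{unique} give $\chi(\Lambda)=\chi_q(W)$. In that case, $\deg C_m(\Lambda,\tau)=\dim W[m]$.

It remains to prove effectivity. Apply $\cE$ to \eqref{ineq}, keep $\tau$ generic, and let $\Lambda'\to1$. The negative Borel subalgebra acts on $W_{i,b}$ by matrices polynomial in $b^{-1}$, and its affine generator $f_0$ acts by zero at $b^{-1}=0$. In the limit, the added factors are thus filtered by one-dimensional modules. Tensoring with such a module only shifts the twist, and our normalization of $t_V(0)$ absorbs the shift. The limit of the spectrum on $W'[m]$ is therefore $\Sigma(W[m],Z)$ plus multiples of the cycles $\Sigma(W[m'],Z)$ with $m'\le m$ and $m'\ne m$.

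By (B2), these additional points have the form $\cE(Q)$ with $\deg Q\ne m$. By Lemma~\ref{recover}, they are not in $\cE_*C_m(\Lambda,\tau)$. So $\Sigma(W[m],Z)\ge\cE_*C_m(\Lambda,\tau)$ for generic $Z$. Both sides depend algebraically on $Z$, and the inequality specializes to every nonresonant twist.
\end{proof}

The property of having a unique dominant monomial passes to tensor products of modules supported in distinct orbits, and such products are simple. We obtain the following consequences.

\begin{cor}
Let $G$ be simply laced, and let $Z$ be nonresonant.
\begin{enumerate}
\item If the roots of $\Lambda$ are simple and pairwise $q$-distinct, then $\Sigma(W[m],Z)$ is the image under $\cE$ of the cycle of $\Op_m(\Lambda,Z)$.
\item Let $G=\SL(N)$, and let $\Lambda$ be the tuple attached in \cite{KSZ} to arbitrary dominant weights $\lambda_1,\dots,\lambda_n$ at $q$-distinct points. Then $C_m(\Lambda,\tau)$ has degree $\dim(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n})[m]$, and its image under $\cE$ is the spectrum on this weight space of the tensor product of evaluation modules.
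\item Suppose that $\chi_q(W)$ has a unique dominant monomial, and add $L\ge L_m$ fundamental modules of each type. For very general positions and twist, the transfer matrices have simple joint spectrum on the weight space indexed by $m$, and $\cE$ is a bijection from the nondegenerate solutions of the Bethe equations onto this spectrum.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{spectral} and Lemma~\ref{nodefect}. In (2), the factor of $\Lambda$ at each point is the highest monomial of an evaluation module, and evaluation modules have a unique dominant monomial \cite{H2}. Part (3) follows from Theorem~\ref{spectral} and Lemmas~\ref{stable} and~\ref{recover}.
\end{proof}

\section{Explicit equations in rank two}\label{s:ex}

\subsection{An extra solution of the $\SL(3)$ $QQ$-system}

The count in Theorem~\ref{main} fails if one imposes only the ordinary $QQ$-system, that is, equations \eqref{QQ} with $u=1$. Take $G=\SL(3)$ and $\Lambda=(1-z,1)$. For any nonresonant twist, the polynomials
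\[
Q_1=\Big(1-\frac zw\Big)\Big(1-\frac z{qw}\Big),\qquad \widetilde Q_1=1,\qquad Q_2=\widetilde Q_2=1-\frac zw,\qquad w=\frac{q-q^{-1}\tau_1}{1-\tau_1}
\]
solve that system. However, $W_1[m]=0$ for $m=(2,1)$, so $(Q_1,Q_2)$ is not a $q$-oper. Without nondegeneracy, the $q$-oper condition is thus strictly stronger than the ordinary $QQ$-system.

\subsection{Folded multiplicities for $\mathrm{Sp}(4)$}

Take $a_{12}=-2$, $a_{21}=-1$, $\Lambda=(1-z,1)$, and $m=(1,1)$. Here $W_1$ is the six-dimensional module of type $A_3$, and $\dim W_1[m]=2$. Let $w_1,w_2$ be the Bethe roots and put $x=w_2/w_1$. Equations \eqref{BAE} become
\[
q(1-x)^2=\tau_2(1-qx)^2,\qquad (q-w_1)(qx-1)=q\tau_1(1-w_1)(x-1).
\]
For generic $\tau$, there are two solutions. As $\tau\to0$, both tend to $w_1=w_2=q$. This agrees with the coefficient $2$ of $Y_{1,1}A_{1,q}^{-1}A_{2,q}^{-1}$ in the folded $q$-character.

\end{document}
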